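\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.}}{\hfill$\square$\medskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\ft{\mathfrak{t}}
\def\fq{\mathfrak{q}}
\def\ve{\varepsilon}

\title{The Toda relations for infinite dimensional flag manifolds,
without quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a simple Lie group of type $A$, $B$ or $C$, with maximal torus
$T$. Mare showed that any product on
$H^*(LK/T)\otimes\bR[q_1,\ldots,q_{l+1}]$ with the formal properties of a
quantum product has the integrals of motion of a periodic Toda lattice as
its defining relations. We give a short proof of this theorem which uses
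neither the quantum Toda lattice nor flat sections of the Dubrovin
connection. It consists of a commutator identity, which realizes the
classical Toda flow by a linear operator, and a cancellation property of
$H^*(K/T)$, which reduces to a Vandermonde determinant. One of the original
hypotheses is not needed.
\end{abstract}

\section{Introduction}

Let $K$ be a compact, connected, simply connected simple Lie group of rank
$l$, with maximal torus $T$ and Weyl group $W$. Denote by $LK$ the group of
smooth loops in $K$ and by $\Omega(K)$ the subgroup of based loops. The flag
manifold $LK/T$ is homeomorphic to $K/T\times\Omega(K)$, the projection $p$
onto the first factor being evaluation at $1$. We take cohomology with real
coefficients. All classes which occur have even degree, and
{\it we divide all degrees by two}.

Let $\alpha_1^\vee,\ldots,\alpha_l^\vee\in\ft={\rm Lie}(T)$ be the simple
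coroots and $\lambda_1,\ldots,\lambda_l\in\ft^*$ the dual basis. Borel's
theorem \cite{bo} says that $H^*(K/T)=S(\ft^*)/I$, where the ideal $I$ is
generated by fundamental homogeneous $W$-invariants $u_1,\ldots,u_l$. This
ring has dimension $|W|$. The ring $H^*(\Omega(K))$ is polynomial, with
homogeneous generators $b_1,\ldots,b_l$ of positive degree. Putting
$x_i=p^*(\lambda_i)$, we thus have
\begin{equation}\label{borel}
\cH:=H^*(LK/T)=\bR[x_1,\ldots,x_l,b_1,\ldots,b_l]/
\langle u_1(x),\ldots,u_l(x)\rangle .
\end{equation}

Let $-\alpha_{l+1}$ be the highest root, so that
$-\alpha_{l+1}^\vee=m_1\alpha_1^\vee+\ldots+m_l\alpha_l^\vee$ with integers
$m_i\ge1$. Fix a $W$-invariant inner product on $\ft$ and set
$$g_{ij}=\langle\alpha_i^\vee,\alpha_j^\vee\rangle,\qquad c_j=g_{jj},
\qquad 1\le i,j\le l+1.$$
We take $u_1=\sum_{i,j=1}^l g_{ij}\lambda_i\lambda_j$, the squared norm.
Finally, let $\bR[q]=\bR[q_1,\ldots,q_{l+1}]$, with $\deg q_j=2$, and
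$M=\cH\otimes\bR[q]$. An element of $M$ is written $v=\sum_d v_dq^d$, with
$v_d\in\cH$ and $d=(d_1,\ldots,d_{l+1})\ge0$.

Our purpose is to give an elementary proof of the following result.

\begin{theorem}\label{main} {\rm (Mare \cite[Theorem 1.1]{ma1})}
Let $K$ be of type $A$, $B$ or $C$. Assume that $\bullet$ is an
$\bR[q]$-bilinear product on $M$ such that:
\begin{itemize}
\item[(i)] $\bullet$ is graded;
\item[(ii)] $\bullet$ reduces to the cup product modulo
$q_1,\ldots,q_{l+1}$;
\item[(iii)] $\bullet$ is commutative;
\item[(iv)] $\bullet$ is associative;
\item[(v)] $x_i\bullet x_j=x_ix_j+\delta_{ij}q_j+m_im_jq_{l+1}$ for
$1\le i,j\le l$;
\item[(vi)] $(d_i-m_id_{l+1})(x_j\bullet a)_d=
(d_j-m_jd_{l+1})(x_i\bullet a)_d$ for all $d$, all $a\in\cH$ and
$1\le i,j\le l$.
\end{itemize}
Then $(M,\bullet)$ is the commutative $\bR[q]$-algebra with generators
$x_1,\ldots,x_l$, $b_1,\ldots,b_l$ and defining relations
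\begin{equation}\label{relation}
F_k(-c_1q_1,\ldots,-c_{l+1}q_{l+1},x_1\bullet,\ldots,x_l\bullet)=0,
\qquad 1\le k\le l,
\end{equation}
where $F_1,\ldots,F_l$ are the integrals of motion of the periodic Toda
lattice.
\end{theorem}

The lattice in question has phase space
$(\bR^{2l},\sum_i dr_i\wedge ds_i)$ and Hamiltonian
$$E=\sum_{i,j=1}^l g_{ij}r_ir_j+\sum_{j=1}^{l+1}Q_j,\qquad
Q_j=e^{2s_j},\quad s_{l+1}=-\sum_{i=1}^lm_is_i .$$
We set $\deg r_i=1$ and $\deg Q_j=2$. By its integrals of motion we mean any
polynomials as in the next theorem. Nothing else about them is used in the
proof.

\begin{theorem}\label{gw} {\rm (Goodman and Wallach \cite{gw1}, \cite{gw3})}
For $K$ as above there are homogeneous polynomials $F_1=E,F_2,\ldots,F_l$ in
$Q_1,\ldots,Q_{l+1}$, $r_1,\ldots,r_l$ such that $\{F_k,E\}=0$ on $\bR^{2l}$
and $F_k(0,\ldots,0,\lambda_1,\ldots,\lambda_l)=u_k$.
\end{theorem}

\noindent{\bf Remarks}

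1. Theorem \ref{main} is the affine version of the presentation of
$QH^*(K/T)$ due to Givental and Kim \cite{gk} and Kim \cite{kim}. Guest and
Otofuji \cite{go} treated type $A$ first, by computing quantum products
explicitly. The proof in \cite{ma1} follows Kim's method, as do \cite{ma2}
and the work of Mare and Mihalcea \cite{mm}, who construct a product of this
kind on $H^*(K/T)\otimes\bR[q]$. That method has two substantial
ingredients. One is the integrability of the {\it quantum} Toda lattice. The
other is the construction of formal flat sections of the Dubrovin
connection, which in \cite{ma1} means solving a system of differential
equations with infinite matrices as coefficients.

2. The proof below needs neither ingredient. We write down an operator $L$
on $M$ whose commutators give the classical Toda equations (Lemma
\ref{lax}). Since $F_k$ is conserved, $L$ kills the left hand side of
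(\ref{relation}). The lowest term in $q$ of that element is then killed by a
divisor class, and Proposition \ref{cancel} shows that it is zero. We also
do without Schubert cells, and without hypothesis (vii) of \cite{ma1}, a
further vanishing condition on the coefficients $(x_i\bullet a)_d$.

3. Several ideas are borrowed. Looking at a lowest term in $q$ comes from
Kim's lemma \cite{kim}, and the passage from relations to a presentation is
the argument of Siebert and Tian \cite{st}. The operator $L$ is the part
linear in $\hbar$ of the quantum Hamiltonian acting through the Dubrovin
connection, and Lemma \ref{lax} is close in spirit to the observation of
\cite{gk} that quantum cohomology defines a Lagrangian variety. In section 3
we use the standard comparison of $S(\ft^*)/I$ with the functions on a free
$W$-orbit. Our orbit is that of an eigenvector of a Coxeter element (cf.\
Kostant \cite{ko}), and the last step there is the argument behind the BCH
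bound of coding theory.

4. The proof is complete at the end of section 5. Section 6 comments on the
other Lie types.

\section{The periodic Toda lattice as a derivation}

In this section we express conservation of $F_k$ as a polynomial identity.
Let $R=\bR[Q_1,\ldots,Q_{l+1},r_1,\ldots,r_l]$, where the $Q_j$ are now
independent variables, and let $D$ be the derivation of $R$ given by
\begin{equation}\label{toda}
D(r_k)=-\sum_{j=1}^{l+1}\lambda_k(\alpha_j^\vee)Q_j,\qquad
D(Q_j)=2Q_j\sum_{i=1}^lg_{ij}r_i .
\end{equation}

\begin{lemma}\label{conserved} We have $D(F_k)=0$ in $R$.
\end{lemma}

\begin{proof}
Since $s_j=\sum_k\lambda_k(\alpha_j^\vee)s_k$ for $1\le j\le l+1$,
Hamilton's equations $\dot r_k=-\partial E/\partial s_k$,
$\dot s_k=\partial E/\partial r_k$ give $\dot r_k=2D(r_k)$ and
$\dot Q_j=2D(Q_j)$. Hence $D(F_k)$ vanishes at the points where all $Q_j>0$
and $Q_1^{m_1}\cdots Q_l^{m_l}Q_{l+1}=1$. Being homogeneous, it vanishes
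wherever all $Q_j>0$, so it is zero.
\end{proof}

\section{Multiplication by divisor classes in $H^*(K/T)$}

Here we prove the one fact about ordinary cohomology that we need. Let $K$
be of type $A$, $B$ or $C$ and put $h=\max_k\deg u_k$. Thus $h=l+1$ in type
$A$ and $h=2l$ in types $B$ and $C$.

\begin{proposition}\label{cancel}
Let $\xi\in\ft$ be a nonzero sum of $n$ coroots, and let
$\gamma=\langle\xi,\cdot\,\rangle\in\ft^*$. Then multiplication by $\gamma$
on $S(\ft^*)/I$ is injective in degrees at most $h-2n$.
\end{proposition}

\begin{proof}
We use the usual coordinates $\ft\subset\bR^N$. In type $A$ we have $N=l+1$,
$\ft$ is the hyperplane $\sum z_a=0$, and we put $\ve=1$. In types $B$ and
$C$ we have $N=l$ and we put $\ve=2$. Then $h=\ve N$, and $I$ is generated by
the power sums $P_j=\sum_az_a^j$ with $j=\ve,2\ve,\ldots,h$. Up to a positive
factor, $\gamma(z)=\sum_a\xi_az_a$. A coroot has at most two nonzero
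coordinates, so at most $2n$ of the $\xi_a$ are nonzero.

Let $\Gamma$ be the set of all $z\in\bC^N$ such that
$z_1^\ve,\ldots,z_N^\ve$ are the $N$ distinct $N$-th roots of unity, in some
order. It is a $W$-orbit in $\ft\otimes\bC$ with $|W|$ points, and
\begin{equation}\label{vanish}
P_j(z)=0\qquad\text{for }z\in\Gamma,\quad j=\ve,2\ve,\ldots,h-\ve .
\end{equation}
Choose a graded complement $C$ of $I$ in $S(\ft^*)$. By induction on the
degree, $C$ generates $S(\ft^*)$ as a module over the invariants, and these
are constant on $\Gamma$. So the restriction map $C\otimes\bC\to\bC^\Gamma$
is onto. Both spaces have dimension $|W|$, hence it is also injective.

Suppose now that $f\in C$ is nonzero and homogeneous of degree at most
$h-2n$, and that $\gamma f\in I$. Then
\begin{equation}\label{syzygy}
\gamma f=\sum_j a_jP_j,
\end{equation}
where the $a_j$ are polynomials and $j$ runs over the positive multiples of
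$\ve$ with $j\le h-2n+1$. Pick $z\in\Gamma$ with $f(z)\ne0$. By
(\ref{vanish}), all the $P_j$ in (\ref{syzygy}) vanish at $z$, hence
$\gamma(z)=0$.

Let $1\le k\le 2n-1$ with $k\equiv1\pmod\ve$. The vector
$(z_1^k,\ldots,z_N^k)$ lies in $\ft\otimes\bC$; in type $A$ this follows from
(\ref{vanish}), as $k<2n\le h$. The derivative of $P_j$ at $z$ along this
vector is $jP_{j+k-1}(z)$, which is zero because $j+k-1<h$. Differentiating
(\ref{syzygy}) in the same way and dividing by $f(z)$, we obtain
\begin{equation}\label{moments}
\sum_a\xi_az_a^k=0 .
\end{equation}
The $\xi_a$ are real and $|z_a|=1$, so (\ref{moments}) holds for $-k$ as
well. In type $A$ it also holds for $k=0$. In all cases it therefore holds
for $k=1-2n+\ve i$ with $0\le i\le 2n-1$, that is,
$$\sum_a\big(\xi_az_a^{1-2n}\big)\,(z_a^\ve)^i=0,\qquad 0\le i\le 2n-1 .$$
The numbers $z_a^\ve$ are distinct and at most $2n$ of the $\xi_a$ are
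nonzero. The Vandermonde determinant gives $\xi=0$, a contradiction.
\end{proof}

\section{Relations in $(M,\bullet)$: proof of the main result}

From now on $\bullet$ satisfies (i)--(vi), and $\fq$ denotes the ideal
$\langle q_1,\ldots,q_{l+1}\rangle$ of $\bR[q]$. We use the graded Nakayama
lemma: if $V$ is a nonnegatively graded $\bR[q]$-module and $V'$ is a graded
submodule with $V=V'+\fq V$, then $V'=V$, by induction on the degree.

Note first that $1\in\cH$ is a unit for $\bullet$. Indeed, $1\bullet1=1$ by
(i) and (ii), so the map $v\mapsto1\bullet v$ is idempotent. It is the
identity modulo $\fq$, hence it is onto, and a surjective idempotent is the
identity.

The relations come from the following theorem, proved in the next section.

\begin{theorem}\label{criterion}
Let $K$ be of type $A$, $B$ or $C$, and let $F\in R$ be homogeneous of degree
at most $h$. If $D(F)=0$ and
$F(0,\ldots,0,\lambda_1,\ldots,\lambda_l)\in I$, then
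$$F(-c_1q_1,\ldots,-c_{l+1}q_{l+1},x_1\bullet,\ldots,x_l\bullet)=0 .$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be the graded $\bR[q]$-algebra defined by the generators and
relations in the statement. By Lemma \ref{conserved} and Theorem
\ref{criterion}, the relations (\ref{relation}) hold in $(M,\bullet)$, so we
have a graded homomorphism $\phi:B\to(M,\bullet)$. Modulo $\fq$ it is the
isomorphism (\ref{borel}), hence $\phi$ is onto. Since $M$ is a free
$\bR[q]$-module, $J=\ker\phi$ is a direct summand of the module $B$. Thus
$J/\fq J$ is the kernel of $B/\fq B\to M/\fq M$, which is zero. By the
Nakayama lemma, $J=0$.
\end{proof}

\section{The proof of Theorem \ref{criterion}}

For $d=(d_1,\ldots,d_{l+1})\ge0$ put $|d|=\sum_jd_j$ and
$\bar d=\sum_jd_j\alpha_j^\vee\in\ft$, so that
$\lambda_i(\bar d)=d_i-m_id_{l+1}$. For $1\le i\le l$, define linear
operators on $M$ by
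$$A_i(v)=x_i\bullet v,\qquad
\partial_i(aq^d)=\lambda_i(\bar d)\,aq^d\quad(a\in\cH).$$
We also regard $q_j$ as a multiplication operator. These operators have the
following properties:
\begin{itemize}
\item[a)] the $A_i$ and $q_j$ all commute, and
$[\partial_i,q_j]=\lambda_i(\alpha_j^\vee)q_j$;
\item[b)] $[\partial_i,A_j]=[\partial_j,A_i]$;
\item[c)] $\sum_{i,j=1}^lg_{ij}A_iA_j=\sum_{j=1}^{l+1}c_jq_j$.
\end{itemize}
Property a) follows from (iii), (iv) and the definitions. The operator
$[\partial_i,A_j]$ is $\bR[q]$-linear and sends $a\in\cH$ to
$\sum_d\lambda_i(\bar d)(x_j\bullet a)_dq^d$, so b) is a restatement of (vi).
Property c) follows from (iv) and (v), because $u_1(x)=0$ in $\cH$ and
$\sum_{i,j=1}^lg_{ij}m_im_j=c_{l+1}$.

By a), there is an algebra homomorphism $\Phi:R\to{\rm End}(M)$ with
$\Phi(r_i)=A_i$ and $\Phi(Q_j)=-c_jq_j$. Consider the operator
$$L=\sum_{i,j=1}^lg_{ij}\,(A_i\partial_j+\partial_jA_i),$$
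where the products are compositions.

\begin{lemma}\label{lax}
We have $L(1)=0$, and $[L,\Phi(G)]=\Phi(D(G))$ for all $G\in R$.
\end{lemma}

\begin{proof}
The first claim holds because $\partial_j$ kills both $1$ and $A_i(1)=x_i$.
Both sides of the second satisfy the Leibniz rule in $G$, so it is enough to
check it on the generators. By a),
$$[L,q_j]=2q_j\sum_{i,k=1}^lg_{ik}\lambda_k(\alpha_j^\vee)A_i
=2q_j\sum_{i=1}^lg_{ij}A_i .$$
Using a), then b), then the symmetry of $g_{ij}$, and finally c), we get
\begin{align*}
[L,A_k]
&=\sum_{i,j=1}^lg_{ij}\big(A_i[\partial_j,A_k]+[\partial_j,A_k]A_i\big)\\
&=\sum_{i,j=1}^lg_{ij}\big(A_i[\partial_k,A_j]+[\partial_k,A_j]A_i\big)\\
&=\Big[\partial_k,\sum_{i,j=1}^lg_{ij}A_iA_j\Big]
=\sum_{j=1}^{l+1}\lambda_k(\alpha_j^\vee)c_jq_j .
\end{align*}
These are the images under $\Phi$ of the equations (\ref{toda}), the first
up to the factor $-c_j$.
\end{proof}

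\begin{proof}[Proof of Theorem \ref{criterion}]
We must show that $v=\Phi(F)(1)$ is zero. By Lemma \ref{lax},
$$L(v)=\Phi(F)L(1)+\Phi(D(F))(1)=0 .$$
By (ii) and (\ref{borel}) we have $v_0=F(0,x)=0$. Suppose that $v\neq0$, and
choose $d$ with $v_d\ne0$ and $n=|d|$ minimal. Then $n\ge1$, and $v_d$ is
homogeneous of degree $\deg F-2n\le h-2n$.

In particular $2n\le h\le 2l$, so at least one of the $l+1$ entries of $d$ is
zero. As $d\ne 0$ and all $m_i\geq 1$, the equations $d_i=m_id_{l+1}$ cannot
all hold. Thus $\bar d$ is a nonzero sum of $n$ coroots. Put
$\gamma=\langle\bar d,\cdot\,\rangle=
\sum_{i,j=1}^lg_{ij}\lambda_j(\bar d)\lambda_i$.

By (ii) and the minimality of $n$, the coefficient of $q^d$ in $L(v)$ is the
cup product
$$2\sum_{i,j=1}^lg_{ij}\lambda_j(\bar d)\,x_iv_d=2\,p^*(\gamma)\,v_d ,$$
so $p^*(\gamma)v_d=0$. Expand $v_d$ in monomials in $b_1,\ldots,b_l$. The
coefficients are homogeneous elements of $H^*(K/T)$ of degree at most $h-2n$,
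and each of them is killed by $\gamma$. By Proposition \ref{cancel} they all
vanish. Hence $v_d=0$, a contradiction.
\end{proof}

\section{A remark on the other Lie types}

The type of $K$ matters because of Proposition \ref{cancel}, which is false
in type $D_l$ for $l\ge5$. There $\alpha_{l-1}^\vee+\alpha_l^\vee$
corresponds to a multiple of $z_{l-1}$, which kills the nonzero class
$\prod_{a\ne l-1}z_a$ of degree $l-1\le h-4$. Theorem \ref{main} nevertheless
holds in all types (cf.\ \cite{ma4}, \cite{mm}). We point out that, once the
quantum integrals are granted, this too can be proved without flat sections.

Let $U$ be the algebra generated by commuting elements $Q_j$ and commuting
elements $r_i$, subject to $[r_i,Q_j]=2\lambda_i(\alpha_j^\vee)Q_j$. We write
its elements as polynomials with the $Q_j$ on the left. By
\cite[Theorem 1.1]{ma4}, which completes results of \cite{gw1}, \cite{gw3}
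and \cite{et}, there is an element $\Omega_k\in U$ of degree $\deg u_k$ which
commutes with $E\in U$ and becomes $u_k(r)$ when all $Q_j$ are set to zero.
Its top degree part is the integral $F_k$. Moreover
$\deg u_k\le2\sum_im_i$, by the table in \cite[section 2]{ma4}.

By a) and b), the rules $r_i\mapsto A_i+2\partial_i$ and
$Q_j\mapsto-c_jq_j$ make $M$ a $U$-module (cf.\ \cite[section 2]{ma3} for
$K/T$). By c) we have $E\cdot1=0$, so $E$ kills $v=\Omega_k\cdot1$. Now
$v_0=u_k(x)=0$ and $v$ has degree at most $\deg u_k$. Hence $v$ involves only
monomials $q^d$ with $0<|d|\le\sum_im_i$, and for these $\bar d\ne0$. On the
other hand, $E$ acts as $4\sum g_{ij}\partial_i\partial_j$ plus operators
which raise the degree, and the first summand multiplies $aq^d$ by
$4\langle\bar d,\bar d\rangle$. So $E$ could not kill $v$ if $v$ had a
nonzero homogeneous component of lowest degree, and therefore $v=0$. The
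component of $v$ of degree $\deg u_k$ is the left hand side of
(\ref{relation}), and the presentation follows as in section 4.

\end{document}
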